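\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\In}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\smallskip}

\title{A conflict-free blow-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the blow-up lemma remains true in the presence of an arbitrary $\mu n$-bounded system of conflicts between edges. This answers a question of Glock and Joos, whose rainbow blow-up lemma treats conflicts that come from colourings. We also show how large $\mu$ can be. For clusters of size $n$, density $d$ and maximum degree $\Delta$, every $cd^2n/\Delta^2$-bounded edge colouring admits a rainbow embedding, and this is optimal up to the absolute constant $c$. For general conflicts we obtain the bound $cd^3n/\Delta^2$, in which both exponents are optimal. Applications include a conflict-free bandwidth theorem. The proof combines random lists of constant size with two forms of the local lemma.
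\end{abstract}

\maketitle

\section{Introduction}

A \emph{system of conflicts} in a graph $G$ is a set $\cF$ of pairs of edges, and a subgraph is \emph{conflict-free} if it contains none of these pairs. The system is \emph{$b$-bounded} if every edge lies in at most $b$ conflicts. The main example comes from an edge colouring which is $b$-bounded, meaning that no colour is used more than $b$ times. If edges of equal colour conflict, then the conflict-free subgraphs are the \emph{rainbow} ones. One would like to know for which $b$ a conflict-free copy of a given spanning graph $H$ must exist.

For complete hosts the order of magnitude is known. After the work of Albert, Frieze and Reed~\cite{AFR} on Hamilton cycles, B\"ottcher, Kohayakawa and Procacci~\cite{BKP} proved that every $n/(51\Delta^2)$-bounded colouring of $K_n$ contains a rainbow copy of every $n$-vertex graph of maximum degree $\Delta$. Sudakov and Volec~\cite{SV} showed that the order $n/\Delta^2$ is best possible, and Kam\v{c}ev, Sudakov and Volec~\cite{KSV} obtained the same answer for complete multipartite hosts. These embeddings are found by applying the local lemma to a uniformly random bijection, which requires the host to be almost complete.

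For hosts of small density, the basic embedding tool is the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Glock and Joos~\cite{GJ} extended it to $\mu n$-bounded colourings, where $\mu$ is a very small constant depending on the density, the maximum degree and the number of clusters. Their proof reserves separate colours for the different stages of the embedding. They asked whether a blow-up lemma holds for all $\mu n$-bounded systems of conflicts~\cite[Section~7]{GJ}, where no such reservation is available. In this paper we show that it does, and we determine the optimal $\mu$ in the rainbow blow-up lemma up to an absolute factor.

\subsection{Conflict-free blow-up lemma}

A \emph{blow-up instance} consists of
\begin{itemize}
\item graphs $H$ and $G$ with vertex partitions $(X_i)_{i\in[r]}$ and $(V_i)_{i\in[r]}$, where $|X_i|=|V_i|$;
\item a graph $R$ on $[r]$, possibly with loops, such that $ij\in E(R)$ whenever an edge of $H$ joins $X_i$ to $X_j$;
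\item for each $i\in[r]$, a bipartite \emph{candidacy graph} $A^i$ with classes $X_i$ and $V_i$.
\end{itemize}
An \emph{embedding} of the instance is an embedding $\phi$ of $H$ into $G$ with $x\phi(x)\in E(A^i)$ for all $i$ and $x\in X_i$.

A pair $(P,Q)$ of disjoint or equal vertex sets is \emph{lower $(\eps,d)$-regular} if, for all $S\In P$ and $T\In Q$ with $|S|\ge\eps|P|$ and $|T|\ge\eps|Q|$, at least $(d-\eps)|S||T|$ pairs in $S\times T$ are edges. It is \emph{lower $(\eps,d)$-super-regular} if, in addition, each vertex of either set is adjacent to at least a $(d-\eps)$-fraction of the other set. An instance is lower $(\eps,d)$-super-regular if all $A^i$ and all pairs $(V_i,V_j)$ with $ij\in E(R)$ are.

\begin{theorem}[Conflict-free blow-up lemma, simplified]\label{thm:simple}
There is an absolute constant $c>0$ with the following property. For all $d,\Delta$ there is $\eps>0$ such that, for all $r$ and all sufficiently large $n$, every lower $(\eps,d)$-super-regular blow-up instance with $\Delta(H),\Delta(R)\le\Delta$ and $n\le|V_i|\le2n$ for all $i\in[r]$ has
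\begin{enumerate}[label={\rm(\alph*)}]
\item a rainbow embedding, for every $cd^2n/\Delta^2$-bounded edge colouring of $G$;
\item a conflict-free embedding, for every $cd^3n/\Delta^2$-bounded system of conflicts in $G$.
\end{enumerate}
\end{theorem}

Here $n$ is the cluster size, so part~(a) gives \cite[Lemma~1.1]{GJ} with $\mu$ of order $d^2/(\Delta^2r)$. Part~(b) answers the question of Glock and Joos. The full statement, Theorem~\ref{thm:main}, also avoids any sparse family of forbidden partial embeddings of bounded size, and it produces a well spread random embedding. It implies the full rainbow blow-up lemma of~\cite{GJ}, including exceptional vertices (see Section~\ref{sec:exc}).

Part~(a) is best possible up to the value of $c$. Part~(b) is best possible up to a logarithmic factor, and up to a constant factor if either $d$ or $\Delta$ is fixed.

\begin{prop}\label{prop:opt}
There is an absolute constant $C$ such that the following holds for all $d\in(0,1]$, $\Delta\ge3$, $\eps>0$ and all sufficiently large $n$. There are lower $(\eps,d)$-super-regular instances with $\Delta(H)\le\Delta$ and at most three clusters, all of size $n$, which have
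\begin{enumerate}[label={\rm(\alph*)}]
\item no rainbow embedding, for some $5d^2n/\Delta^2$-bounded colouring;
\item no conflict-free embedding, for some $Cd^3n\min\{1,\Delta^{-2}\log(\Delta/d)\}$-bounded system of conflicts.
\end{enumerate}
\end{prop}

In particular, colourings and general conflicts really do depend on the density in different ways.

\subsection{Quasirandom hosts and the bandwidth theorem}

Since $R$ may have loops, Theorem~\ref{thm:simple} can be applied with a single cluster. For fixed $\Delta$, this carries the bound of order $n/\Delta^2$ from~\cite{BKP} over to quasirandom graphs.

\begin{cor}\label{cor:quasi}
For all $d,\Delta$ there is $\eps>0$ such that the following holds for large $n$. Let $G,H$ be graphs on $n$ vertices with $\delta(G)\ge dn$ and $\Delta(H)\le\Delta$, such that $e_G(S,T)\ge d|S||T|$ for all disjoint sets $S,T$ of size at least $\eps n$. Then $G$ has a rainbow copy of $H$ for every $cd^2n/\Delta^2$-bounded colouring, and a conflict-free copy of $H$ for every $cd^3n/\Delta^2$-bounded system of conflicts.
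\end{cor}

We also extend the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, and its rainbow version from~\cite{GJ}, to arbitrary conflicts.

\begin{cor}\label{cor:band}
For all $\eta,\Delta,\ell$ there are $\beta,\mu>0$ such that the following holds for large $N$. Let $G,H$ be graphs on $N$ vertices such that $\delta(G)\ge(1-1/\ell+\eta)N$, $\Delta(H)\le\Delta$, $\chi(H)\le\ell$, and $H$ has bandwidth at most $\beta N$. Then $G$ has a conflict-free copy of $H$ for every $\mu N$-bounded system of conflicts.
\end{cor}

\subsection{Related work}

Ehard, Glock and Joos~\cite{EGJ} proved a rainbow blow-up lemma with an asymptotically optimal bound on the colour classes, under the additional assumption that each colour appears only a bounded number of times at each vertex. Proposition~\ref{prop:opt} shows that such a bound fails without a local assumption. We make none.

For general conflicts in incomplete hosts, perfect matchings were treated by Coulson and Perarnau~\cite{CP}, and Hamilton cycles by Aigner-Horev, Hefetz and Person~\cite{AHP}. Systems in which only incident edges conflict are called incompatibility systems. They have been studied for Hamilton cycles~\cite{BDGL,KLS}, powers of Hamilton cycles~\cite{CHY} and tilings~\cite{HLWY}. Without conflicts, spread versions of the blow-up lemma are due to Nenadov and Pham~\cite{NP} and to Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN}.

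\section{Proof overview}

If the vertices of $H$ are embedded one after another, a vertex may have only $d^\Delta n$ candidates. This is fewer than the number of conflicts of a single edge. We therefore postpone all decisions. Each vertex $x$ of $H$ first receives a random list $\Lambda_x$ of $K$ possible images, where $K$ is a large constant, such that the lists of adjacent vertices are completely joined in $G$. The lists may overlap. Any choice from the lists then respects the edges of $H$, and only injectivity and the conflicts remain to be dealt with.

We measure the conflicts at a vertex by their expected number under a random choice from the lists. This quantity is an average over many entries, so it exceeds a small absolute constant only with a probability that tends to zero as $K$ grows. On the other hand, each list depends on a number of other lists which is independent of $K$. This allows us to control all vertices at once by a local lemma for sums (Lemma~\ref{lem:LLL}).

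A small proportion of the vertices of $G$ will lie in too few lists. Such a vertex $u$ may instead go to any $x$ for which $u$ is adjacent to all entries of all neighbouring lists. We call $xu$ a \emph{spare pair}. Two spare pairs must not be used at adjacent vertices of $H$, but this is a mild restriction because they are rarely needed. To guarantee enough spare pairs at every $u$, we repeat our estimates with a spare pair at $u$ planted.

Finally, each vertex of $H$ and of $G$ picks $L$ of its pairs at random, where $L$ is an absolute constant. With positive probability the picked pairs contain no conflict and satisfy Hall's condition (Lemma~\ref{lem:match}). The proof does not use the original blow-up lemma.

\section{Notation}

We use the usual hierarchy notation: $a\ll b$ means that $a$ is sufficiently small in terms of $b$. An integral over a finite set, or over a subset of it, is taken with respect to the uniform probability measure on that set.

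Given an instance, we write $X=V(H)$, $V=V(G)$ and $n_i=|V_i|$. For $x\in X_i$ we put $V_x=V_i$ and $n_x=n_i$. A \emph{pair} $xu$ always has $x\in X$ and $u\in V_x$, and an embedding is regarded as a perfect matching of pairs. For a set $B$ of pairs, $z\in B$ means that the vertex $z$ lies in one of them. If $p$ is a function on pairs, then $p(B)=\prod_{e\in B}p(e)$. If $S\In X$ and $T\In V$, then $p(S,T)$ is the sum of $p$ over the pairs between $S$ and $T$.

A family $\cB$ of non-empty sets of at most $k$ pairs is \emph{$(\eps,k)$-sparse} if
\[
\sum_{B\in\cB\colon z\in B}n^{-|B|}\le\eps\qquad\text{for all }z\in X\cup V.
\]
A system of conflicts is \emph{locally transitive} if the edges at each vertex can be partitioned into classes so that two of them conflict exactly when they lie in the same class. This holds for the conflicts that express being rainbow, and also for those that express being properly coloured.

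\section{Two local lemmas}

\subsection{Bounding many sums}

Let $(\xi_s)_{s\in I}$ be finitely many independent random variables. A \emph{term} is a bounded non-negative random variable $t$, together with a set $S(t)\In I$ of variables which determine it. A \emph{constraint} is a finite family of terms, and it is \emph{satisfied} if their sum is less than~$1$. Terms of different constraints are regarded as different.

The next lemma is a relative of the partial resampling theorem of Harris and Srinivasan~\cite{HS}, which was also used in~\cite{GJ}. Part~(a) corresponds to a bound of Haeupler, Saha and Srinivasan~\cite{HSS} for the ordinary local lemma. We also need the lower bound~(b), so we give a direct proof.

\begin{lemma}\label{lem:LLL}
Let $\cC$ be a finite family of constraints, let $\gamma>0$, and put $\omega(t)=(1+\gamma)^{|S(t)|+1}$. Suppose that for all $s\in I$ and $\alpha\in\cC$,
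\[
\sum_{t\colon s\in S(t)}\omega(t)\ex t\le\gamma\qquad\text{and}\qquad\sum_{t\in\alpha}\omega(t)\ex t\le\gamma.
\]
Then $F=\prod_{\alpha\in\cC}\max\{0,1-\sum_{t\in\alpha}t\}$ has positive mean. Under the probability measure $\pr^*$ with density $F/\ex F$, all constraints are satisfied. Moreover, every bounded $h\ge0$ which is determined by the variables in $S\In I$ satisfies
\begin{enumerate}[label={\rm(\alph*)}]
\item $\ex^*h\le(1+\gamma)^{|S|}\ex h$;
\item $\ex^*h\ge\ex h-\sum_{t\colon S(t)\cap S\ne\emptyset}\omega(t)\ex[ht]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\alpha$, put $\bar S(t)=S(t)\cup\{\alpha\}$. For $W\In I\cup\cC$, define $F_W$ like $F$, but omit all terms for which $\bar S(t)$ meets $W$. Let $Z(W)=\ex F_W$. Then $F_W$ increases with $W$ and does not depend on the variables in $W$.

For numbers $0\le b_\alpha\le a_\alpha$ we have $\prod a_\alpha-\prod b_\alpha\le\sum_\alpha(a_\alpha-b_\alpha)\prod_{\alpha'\ne\alpha}a_{\alpha'}$. Hence, for $W\In W'$,
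\begin{equation}\label{eq:tele}
F_{W'}-F_W\le\sum_{t\colon\bar S(t)\cap(W'\sm W)\ne\emptyset}t\,F_{W'\cup\bar S(t)}.
\end{equation}
We show by downward induction on $|W|$ that $Z(W')\le(1+\gamma)Z(W)$ whenever $W'=W\cup\{s\}$ with $s\in I\cup\cC$. In~\eqref{eq:tele}, $t$ is independent of $F_{W'\cup\bar S(t)}$. So the induction hypothesis gives
\[
Z(W')-Z(W)\le\sum_{t\colon s\in\bar S(t)}(1+\gamma)^{|\bar S(t)|-1}\,\ex t\cdot Z(W')\le\frac{\gamma}{1+\gamma}Z(W'),
\]
as required. Since $Z(I\cup\cC)=1$, it follows that $Z(\emptyset)>0$.

For~(a), note that $\ex[hF]\le\ex h\cdot Z(S)$. For~(b), multiply~\eqref{eq:tele} with $W=\emptyset$ and $W'=S$ by $h$ and take expectations. This shows that $\ex[hF]$ is at least $Z(S)$ times the right-hand side of~(b). We may assume that the latter is positive, and then $Z(S)\ge Z(\emptyset)$ completes the proof.
\end{proof}

\subsection{Perfect matchings}

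Finding a perfect matching from a constant number of random choices at each vertex goes back to Walkup~\cite{Wal}, and it was used for spread matchings in~\cite{PSSS}. A similar use of spanning trees inside the local lemma appears in~\cite{AHP}. We call $X_i$ and $V_i$ \emph{opposite} clusters.

\begin{lemma}\label{lem:match}
There is an absolute constant $C_0$ with the following property. For each $z\in X\cup V$, let $p_z$ be a probability distribution on the cluster opposite to $z$, and put $p(xu)=p_x(u)+p_u(x)$. Let $\cD$ be a family of non-empty matchings. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_{e\ni z}p(e)\le36$ for all $z$;
\item $\sum_{z\in S}p_z(T)\le\frac23|S|$ whenever $S,T$ lie in opposite clusters of size $n_i$ and $|T|<|S|\le(n_i+1)/2$;
\item $\sum_{B\in\cD\colon z\in B}C_0^{|B|}p(B)\le1$ for all $z$.
\end{enumerate}
Then there is a random perfect matching $\phi$ in the support of $p$ which contains no member of $\cD$ and satisfies $\pr[B\In\phi]\le C_0^{|B|}p(B)$ for every matching $B$.
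\end{lemma}

\begin{proof}
Let $L$ be a large absolute constant and let $C_0=16L$. Each vertex $z$ makes $L$ independent picks according to $p_z$, and these form the variable $\xi_z$. We apply Lemma~\ref{lem:LLL} with $\gamma=1$. Each constraint consists of the indicator of one bad event.

For $B\in\cD$, it is a bad event that all pairs of $B$ are picked. This has probability at most $L^{|B|}p(B)$ and involves $2|B|$ variables. By~(iii), these events contribute at most $1/2$ to the sum at any variable.

For $S,T$ as in~(ii) with $|T|+1=|S|=s$, it is a bad event that the picks of $S$ all lie in $T$ and form a connected graph on $S\cup T$. Its probability is at most
\[
\sum_{\Gamma}\ \prod_{e\in\Gamma}Lp(e)\prod_{z\in S}p_z(T)^{L-d_\Gamma(z)},
\]
where $\Gamma$ ranges over the spanning trees on $S\cup T$ with degrees at most $L$ in $S$. By~(ii), at least $s/9$ vertices $z\in S$ have $p_z(T)\le3/4$, so the last product is at most $(3/4)^{Ls/9-2s}$. There are at most $4^j$ rooted plane trees with $j$ edges. So by~(i), the sum of $p(\Gamma)$ over all $j$-edge trees through a given vertex is at most $144^j$. These events therefore contribute at most
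\[
\sum_{s\ge1}2^{s+1}(144L)^{2s}(3/4)^{(L/9-2)s}\le1/2
\]
at any variable. Thus Lemma~\ref{lem:LLL} applies, and we sample the picks from $\pr^*$.

Suppose that the picked pairs contain no perfect matching between $X_i$ and $V_i$. By Hall's theorem, there are subsets of $X_i$ and $V_i$ of total size $n_i+1$ with no picked pair between them. The smaller one picks fewer vertices than it has elements. A minimal subset $S$ of it with this property picks exactly $|S|-1$ vertices, and its picks form a connected graph. This is a bad event. So a perfect matching $\phi$ of picked pairs exists, and the bound on $\pr[B\In\phi]$ follows from Lemma~\ref{lem:LLL}(a).
\end{proof}

\section{Proof of the conflict-free blow-up lemma}

We now state the full result. As in~\cite{BTW}, a few edges of $H$ may use pairs which are regular but not super-regular. Let $c=10^{-5}(3C_0)^{-4}$.

\begin{theorem}[Conflict-free blow-up lemma]\label{thm:main}
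Let $1/n\ll\eps\ll1/D\ll d,1/\Delta,1/k$ and $1/n\ll1/r$, and put $\mu=cd^2/\Delta^2$. Consider a blow-up instance and a subgraph $R'\In R$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Delta(H)\le\Delta$, $\Delta(R')\le k$, and $n\le|V_i|\le2n$ for all $i$;
\item all $A^i$, and all $(V_i,V_j)$ with $ij\in E(R')$, are lower $(\eps,d)$-super-regular;
\item all $(V_i,V_j)$ with $ij\in E(R)$ are lower $(\eps,d)$-regular, and all but at most $\eps n$ edges of $H$ run along edges of $R'$.
\end{enumerate}
Let $\cF$ be a $\mu n$-bounded system of conflicts in $G$. Assume that $\cF$ is locally transitive, or that $H$ is triangle-free, or that $\cF$ is $d\mu n$-bounded. Let $\cB$ be $(\eps,k)$-sparse.

Then there is a random conflict-free embedding $\phi$ of the instance which contains no member of $\cB$ and satisfies $\pr[B\In\phi]\le(D/n)^{|B|}$ for every set $B$ of pairs.
\end{theorem}

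Taking $R'=R$ and $\cB=\emptyset$ gives Theorem~\ref{thm:simple}. For the rest of this section, we fix further constants with
\[
\eps\ll\zeta,1/D\ll1/K\ll1/m\ll\delta\ll c,d,1/\Delta,1/k.
\]
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $K$ and the constants to its right, but not on $\zeta,D,\eps,r$ or $n$. We write $o(1)$ for a quantity which is bounded by a function of $\eps$ and these same constants that tends to $0$ with $\eps$. In particular, $O(n^{-1/2})=o(1)$.

\subsection{Weights}

We first replace each regular pair by a weight function, without losing any density.

\begin{lemma}\label{lem:weights}
Let $1/n\ll\eps\ll\eps'\ll d$, and let $(P,Q)$ be lower $(\eps,d)$-regular with $|P|,|Q|\ge n$. There is a function $g\colon P\times Q\to[0,2/d]$, supported on the edges and symmetric if $P=Q$, such that $|\int_{S\times T}(g-1)|\le\eps'$ for all $S\In P$ and $T\In Q$. If the pair is lower $(\eps,d)$-super-regular, we can also ensure that all rows and columns of $g$ have average $1\pm\eps'$.
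\end{lemma}

\begin{proof}
If $P=Q$, we work with two copies of $P$ and finally average $g$ with its transpose. Let $\eps\ll\eta\ll\eps'$. By Szemer\'edi's regularity lemma~\cite{Sze}, $P$ and $Q$ have equipartitions, with a number of parts bounded in terms of $\eta$, such that all but an $\eta$-fraction of the pairs of parts are $\eta$-regular. Every pair of parts has density at least $d-\eps$. Give each edge the reciprocal of the density of its pair as its weight. Then $|\int_{S\times T}(g-1)|\le10\eta/d$ for all $S,T$.

It follows that at most a $20\sqrt\eta/d$-fraction of the rows, and of the columns, have an average outside $1\pm\sqrt\eta$. In the super-regular case, replace each of these rows and columns by the indicator of the corresponding neighbourhood, scaled to have average $1$, and put $0$ where two of them cross. The new function is as required.
\end{proof}

Let $g(u,w)$ denote the weights obtained in this way for the pairs of $R$, and let $a(x,u)$ denote those for the candidacy graphs. All errors are $o(1)$. The following standard consequences hold for both $g$ and $a$, uniformly over all functions $f,f'$ bounded by $O(1)$.
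\begin{enumerate}[label={\rm(U\arabic*)}]
\item\label{U1} We have $\iint(g(u,w)-1)f(u)f'(w)=o(1)$. Hence, in an integral of a bounded product, we may delete a factor $g(u,w)$ at a cost of $o(1)$, provided that no other factor depends on both of the integration variables $u$ and $w$.
\item\label{U2} All but $o(n)$ vertices $u$ satisfy $\int g(u,w)f(w)\,dw=\int f+o(1)$.
\end{enumerate}

Let $\rho=\Delta+2$. Call $x\in X$ \emph{ordinary} if every edge of $H$ with an end within distance $2\rho$ of $x$ runs along $R'$. All but $o(n)$ vertices are ordinary. Call a pair $xu$ \emph{typical} if
\[
\int a(y,w)g(u,w)\,dw=1+o(1)\qquad\text{for all }y\in N_H(x).
\]
For a suitable choice of the error term, every vertex of $X\cup V$ lies in only $o(n)$ pairs which are not typical. For fixed $x$, this follows from~\ref{U2} for $g$. For fixed $u\in V_i$, it suffices to consider ordinary $x$, and we apply~\ref{U2} for $a$ with $f=g(u,\cdot)$ in each of the at most $k$ clusters adjacent to $i$ in $R'$.

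\subsection{Random lists}

Fix a proper vertex colouring of $H$ with colours $1,\dots,\Delta+1$, and write $y\prec x$ if $y$ is a neighbour of $x$ of smaller colour. We choose lists $\Lambda_x\in V_x^K$ in increasing order of colour. For $u\in V_x$, put
\[
q_x(u)=a(x,u)\prod_{y\prec x}\prod_{j\in[K]}g(\Lambda_y(j),u),\qquad
b_x(u)=a(x,u)\prod_{y\in N_H(x)}\prod_{j\in[K]}g(\Lambda_y(j),u).
\]
If $\int q_x\ge1/2$, the entries of $\Lambda_x$ are drawn independently with probabilities proportional to $q_x$. Otherwise they are drawn independently and uniformly. We realise $\Lambda_x$ as a function of the lists $\Lambda_y$ with $y\prec x$ and of a seed $\xi_x$, where the seeds are independent.

The vertex $x$ is \emph{sound} if $\int q_x\ge1/2$, $\int b_x\le2$, and the entries of $\Lambda_x$ are distinct. For sound $x$, define
\[
\pi_1(x,u)=\frac{\mathbf 1[u\in\Lambda_x]}{K},\qquad\pi_0(x,u)=\frac{b_x(u)}{n_x},
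\]
and let both be $0$ for all other $x$. Thus $\pi_0$ is supported on the spare pairs. Put $\pi=\pi_0+\pi_1$. We always have
\begin{equation}\label{eq:det}
\pi_0(x,u)=O(1/n),\qquad\pi(x,u)\le2/K,\qquad\pi(x,V)\le3.
\end{equation}

Given vertices $x_1,\dots,x_s\in X$, not necessarily distinct, and \emph{types} $\tau_1,\dots,\tau_s\in\{0,1\}$, define
\[
\Psi(u_1,\dots,u_s)=\prod_ja(x_j,u_j)\prod g(u_j,u_{j'}),
\]
where the second product is over all $j<j'$ with $x_jx_{j'}\in E(H)$ and $(\tau_j,\tau_{j'})\ne(0,0)$. The point of the next lemma is that the main term in~(c) does not depend on $K$.

\begin{lemma}\label{lem:law}
The random lists have the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every set $B$ of pairs satisfies $\ex\pi(B)\le(O(1)/n)^{|B|}$.
\item For each $x$ and each $T\In V_x$, with probability $1-o(1)$ the vertex $x$ is sound and $\pi_0(x,T)=\int_Ta(x,\cdot)+o(1)$. If $xu$ is typical, then $\ex[n_x\pi_0(x,u)]=a(x,u)+o(1)$.
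\item Let $s\le4m$, let $x_1u_1$ be typical, and let $\cU$ be a set of tuples $(u_2,\dots,u_s)$ for which $u_1,\dots,u_s$ are distinct. Then
\[
n_{x_1}\ex\sum_{\cU}\prod_{j=1}^s\pi_{\tau_j}(x_j,u_j)\le\int_{\cU}\Psi\,du_2\cdots du_s+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given all earlier entries, an entry takes any particular value with probability $O(1/n)$. Expanding $\pi=\pi_0+\pi_1$ and using~\eqref{eq:det} gives~(a).

Suppose for the moment that all entries are independent and uniform. Applying~\ref{U2} once for each entry in a neighbouring list shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:norm}
\int q_x=1+o(1).
\end{equation}
In the same way, $\int_Tb_x=\int_Ta(x,\cdot)+o(1)$ with probability $1-o(1)$. The true distribution of any $O(1)$ entries has density $O(1)$ with respect to the uniform one, so the first part of~(b) follows. By typicality, \eqref{eq:norm} still holds with probability $1-o(1)$ if one entry of $\Lambda_{x_1}$ is fixed to be $u_1$ and the others are uniform.

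For~(c), we may ignore the requirement of soundness, letting $K\pi_1(x,u)$ count the entries of $\Lambda_x$ equal to $u$. Let $U$ be the smallest set which contains the $x_j$ and their neighbours and is closed downwards under $\prec$. Then $|U|=O(1)$. Let $\Phi$ be the product of the $a$-weights of all entries on $U$ and the $g$-weights of all pairs of entries at adjacent vertices of $U$. Whenever~\eqref{eq:norm} holds throughout $U$, the joint density of these entries is $\Phi+o(1)$. Both functions are $O(1)$, so we may replace the density by $\Phi$, also when one entry of $\Lambda_{x_1}$ is fixed to be $u_1$.

Write each factor $\pi_1$ as an average over the $K$ entries. Since the $u_j$ are distinct, only choices of distinct entries contribute. Each such choice gives an integral over $u_2,\dots,u_s$ and over the remaining, \emph{auxiliary}, entries. By~\ref{U1} we may delete all $g$-factors which involve an auxiliary entry, except those joining it to $u_1$. Each auxiliary entry then contributes $\int a(y,w)\,dw$ or $\int a(y,w)g(u_1,w)\,dw$, which is $1+o(1)$. What remains is $\int_\cU\Psi$. This proves~(c).

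For $s=1$ and $\tau_1=0$, the same calculation gives $\ex b_x(u)=a(x,u)+o(1)$. As $b_x=O(1)$ and $x$ is sound with probability $1-o(1)$, the second part of~(b) follows.
\end{proof}

\subsection{From lists to an embedding}

For $T\In V_i$ and $\tau\in\{0,1\}$, we call $x\in X_i$ \emph{$(T,\tau)$-heavy} if $\pi_\tau(x,T)>|T|/n_i+\delta$. The following lemma is the main part of the proof. We first deduce Theorem~\ref{thm:main} from it.

\begin{lemma}\label{lem:lists}
There is a distribution on the lists under which $\ex\pi(B)\le(O(1)/n)^{|B|}$ for all $B$, and the following always hold.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} All vertices are sound, and $\pi(X,u)\le12$ for all $u\in V$.
\item\label{L2} There is a family $\cD$ of non-empty matchings with $\sum_{B\in\cD\colon z\in B}(3C_0)^{|B|}\pi(B)\le1/2$ for all $z$, such that every embedding which contains no member of $\cD$ is conflict-free and contains no member of $\cB$.
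\item\label{L3} For all $i$, $T\In V_i$ and $\tau$, at most $2\delta|T|$ vertices are $(T,\tau)$-heavy. Moreover, at most $\zeta n$ vertices are $(T,0)$-heavy.
\item\label{L4} We have $\pi_0(X,u)\ge0.95$ for all $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample lists as in Lemma~\ref{lem:lists}. By~\ref{L3}, for all $S\In X_i$ and $T\In V_i$,
\begin{equation}\label{eq:mix}
\pi_\tau(S,T)\le|S||T|/n_i+\delta|S|+4\delta|T|.
\end{equation}
Let $V^-=\{u\in V\colon\pi_1(X,u)<0.9\}$. Since $\pi_1(X_i,V_i)=n_i$, applying~\eqref{eq:mix} to $X_i$ and $V_i\sm V^-$ gives $|V_i\cap V^-|\le50\delta n_i$. Hence the set $X^+=\{x\colon\pi_0(x,V^-)>51\delta\}$ has at most $\zeta n$ vertices in each cluster. By~\eqref{eq:det} and~\ref{L4}, $\pi_0(X\sm X^+,u)\ge0.9$ for all $u$.

For $x\in X$, let $p_x=\pi_1(x,\cdot)$. For $u\in V\sm V^-$, let $p_u$ be proportional to $\pi_1(\cdot,u)$. For $u\in V^-$, let $p_u$ be proportional to the restriction of $\pi_0(\cdot,u)$ to $X\sm X^+$. Then $p\le3\pi$, which gives condition~(i) of Lemma~\ref{lem:match}. In condition~(ii) we have $|T|\le n_i/2$. So by~\eqref{eq:mix} the sum is at most $(1/2+6\delta)|S|/0.9\le2|S|/3$. If $S\In V$, we obtain this by treating $S\cap V^-$ and $S\sm V^-$ separately.

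Add to $\cD$ all matchings $\{xu,yw\}$ with $xy\in E(H)$, $u\notin\Lambda_x$ and $w\notin\Lambda_y$. By the definition of $X^+$, every $y$ satisfies $\sum_{w\notin\Lambda_y}p(yw)\le60\delta$. The new matchings thus contribute at most $C_0^2\cdot36\cdot60\delta\Delta\le1/2$ to condition~(iii).

Let $\phi$ be given by Lemma~\ref{lem:match}. All its pairs have positive $\pi$-weight, so they lie in the candidacy graphs. Let $xy\in E(H)$. At least one end is mapped into its list, say $\phi(x)\in\Lambda_x$. Then either $\phi(y)\in\Lambda_y$ or $b_y(\phi(y))>0$. As all vertices are sound, in both cases $\phi(x)\phi(y)\in E(G)$. So $\phi$ is an embedding, and~\ref{L2} applies to it. Finally, $\pr[B\In\phi]\le(3C_0)^{|B|}\ex\pi(B)\le(D/n)^{|B|}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lists}}

Let $N^*(x)$ be the ball of radius $\rho$ around $x$ in $H$. A random variable is \emph{local at $x$} if it is determined by the seeds in $N^*(x)$. The list $\Lambda_y$ depends only on seeds within distance $\Delta$ of $y$, so $\pi(y,\cdot)$ is local at $x$ whenever $y=x$ or $y\in N_H(x)$.

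Two vertices are \emph{far} if their distance exceeds $4\rho$, and a tuple is \emph{scattered} if its entries are pairwise far. Let $M=(\Delta+1)^{4\rho}$, which bounds the number of vertices that are not far from a given one. Put
\[
\gamma=1/(4M)\qquad\text{and}\qquad\beta=65c.
\]
As in~\cite{SSS}, we detect large sums by products of $m$ summands. Choosing the entries of a tuple one at a time shows that
\begin{equation}\label{eq:sym}
\text{if }0\le y_x\le\frac{b}{mM}\text{ for all }x\text{ and }\sum_xy_x\ge4b,\quad\text{then}\quad\sum_{(x_1,\dots,x_m)\text{ scattered}}\ \prod_{j=1}^m\frac{y_{x_j}}{3b}\ge1.
\end{equation}
A \emph{placement} of a subgraph of $H$ is a matching which has one pair at each of its vertices and no others. The \emph{weight} of a family of placements is the sum of $\pi(B)$ over its members.

\step{1}{Conflicts between disjoint edges}

Designate one end of each edge of $H$ as its \emph{site}, and as the site of all its placements. Two placements of edges \emph{conflict} if their images form a pair in $\cF$. A placement $P=\{xu,yw\}$ of an edge is \emph{clean} if
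\[
n_xn_y\ex\pi(P)\le a(x,u)a(y,w)(3g(u,w)+1)+1.
\]
The right-hand side is at most $14a(x,u)/d^2+1$. Summing over $x$ and $y$, we see that the clean placements with a given image have expected weight at most $16\Delta/(d^2n)$. Let $Y_x(P)$ be the weight of the clean placements with site $x$ that conflict with $P$. Then
\begin{equation}\label{eq:Y}
\sum_x\ex Y_x(P)\le\mu n\cdot\frac{16\Delta}{d^2n}\le\frac\beta\Delta.
\end{equation}
By Lemma~\ref{lem:law}(a) and~(c), we also have
\begin{equation}\label{eq:col}
\ex\pi(X,u)\le2+o(1)\le3\qquad\text{for all }u\in V.
\end{equation}

Let $\cB^+$ consist of the members of $\cB$ and the following sets:
\begin{itemize}
\item all placements of edges which are not clean;
\item all sets $P\cup P'$, where $P,P'$ are conflicting placements of disjoint edges whose sites are not far;
\item all sets $P\cup P'\cup P''$, where $P',P''$ are placements of the same edge with no pair in common, both conflict with $P$, and their site is far from that of $P$.
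\end{itemize}
We check that $\cB^+$ is $(o(1),k+6)$-sparse. If $xu$ is typical and $y\in N_H(x)$, then Lemma~\ref{lem:law}(c), summed over the four choices of types, shows that $\{xu,yw\}$ is clean for all but $o(n)$ vertices $w$. So each vertex lies in $o(n^2)$ sets of the first kind. Next, each vertex lies in $O(n^2)$ placements of edges. Each placement conflicts with $O(n^2)$ placements, of which $O(n)$ belong to any given edge of $H$. So each vertex lies in $O(n^3)$ sets of the second kind, which have four pairs, and in $O(n^5)$ sets of the third kind, which have six.

\step{2}{Conflicts between incident edges}

A \emph{cherry} is a path $Q=yxy'$ in $H$, with \emph{centre} $x$. Each vertex lies in at most $2\Delta^2$ cherries. A placement of $Q$ is \emph{bad} if the images of its two edges conflict. Let $W_x(v)$ be the weight of the bad placements of cherries with centre $x$ that use $v\in V$. Let
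\[
Z_Q=\sum\pi(B_1)\cdots\pi(B_m),
\]
where the sum is over all $m$-tuples of bad placements of $Q$ with pairwise disjoint images. For a pair $x_0v$, write $h_{x_0,v}=n_{x_0}\pi_0(x_0,v)$.

\begin{claim}\label{cl:cherry}
Every cherry $Q$ satisfies $\ex Z_Q\le(\beta/\Delta^2)^m+o(1)$. Moreover, for each $v\in V_i$ we have $\sum_x\ex W_x(v)\le\beta$, and all but $o(n)$ vertices $x_0\in X_i$ satisfy
\begin{equation}\label{eq:rooted}
\ex[h_{x_0,v}Z_Q]\le a(x_0,v)(\beta/\Delta^2)^m+o(1)
\end{equation}
for all cherries $Q$ whose centre is within distance $2\rho$ of $x_0$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $v\in V_i$. Let $x_0\in X_i$ be ordinary, and let $Q=yxy'$ have its centre within distance $2\rho$ of $x_0$. We consider integrals of $\Psi$ over the bad placements $\{yw,xu,y'w'\}$ of $Q$, in which $x_0$ is fixed at $v$ and the factor $a(x_0,v)$ is omitted. Here the fixed pair $x_0v$ is either one of $xu,yw$, or a fourth pair of type $0$.

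We first show that for all but $o(n)$ choices of $x_0$, deleting the factor $a(y',w')$ changes each of these integrals by $o(1)$. Apart from its $a$-factors, the integrand is determined by $v$, the clusters involved, the types and the adjacencies. Since $\Delta(R')\le k$, there are only $O(1)$ possibilities. Sum the changes over any collection of choices $(x_0,Q)$ belonging to one possibility, and fix all variables other than $w'$. The sum has the form $\sum_{y'}\int(a(y',w')-1)f(y')f'(w')\,dw'$ with $f,f'=O(1)$, so it is $o(n)$ by~\ref{U1}. Treating positive and negative changes separately shows that their absolute values sum to $o(n)$, as required. From now on we discard the $o(n)$ vertices $x_0$ which fail this property, which are not ordinary, or for which $x_0v$ is not typical.

To bound $\sum_x\ex W_x(v)$, we sum over the vertex $x_0$ which is placed at $v$. By Lemma~\ref{lem:law}(a), the discarded vertices contribute $o(1)$. For the others we apply Lemma~\ref{lem:law}(c), naming the leaves so that $y'\ne x_0$. Delete $a(y',w')$, and bound the at most two $g$-factors at $w'$ by $4/d^2$. Given $u$ and $w$, at most $\mu n$ values of $w'$ make the placement bad. The last variable integrates to $1+o(1)$. As there are eight choices of types,
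\[
\sum_x\ex W_x(v)\le\frac1{n_i}\sum_{x_0\in X_i}a(x_0,v)\cdot2\Delta^2\cdot8\cdot\frac{4\mu}{d^2}+o(1)=64c+o(1)\le\beta.
\]

We turn to~\eqref{eq:rooted}. Placements which use $v$ contribute $O(1/n)$. To the others we apply Lemma~\ref{lem:law}(c) with $s=3m+1$. We then drop the condition that the images are disjoint, and use~\ref{U1} to delete all $g$-factors between different placements. This gives $\ex[h_{x_0,v}Z_Q]\le a(x_0,v)I^m+o(1)$, where $I$ is a sum of eight of the integrals considered above.

In each of these, delete $a(y',w')$, and bound each of $g(v,w')$ and $g(u,w')$, if present, by $2/d$. Apart from the indicator of badness, only $g(w,w')$ can still involve $w'$, and it occurs only if $Q$ lies in a triangle. We assert that, whether or not this factor is present, for fixed $u$ and bounded $f\ge0$ we have
\begin{equation}\label{eq:tri}
\iint\mathbf 1[\{uw,uw'\}\in\cF]\,f(w)\,g(w,w')\,dw\,dw'\le2\mu\int f+o(1).
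\end{equation}
This is clear if the factor is absent. If $\cF$ is $d\mu n$-bounded, it follows from $g\le2/d$. Suppose that $\cF$ is locally transitive. Merge the classes of edges at $u$ into $O(1)$ groups, each containing at most $2\mu n+1$ edges to $V_{y'}$. The indicator in~\eqref{eq:tri} is then at most the sum of the indicators of $O(1)$ rectangles $S_j\times S_j'$, where the $S_j$ are disjoint and $|S_j'|\le2\mu n+1$. Applying~\ref{U1} to each rectangle proves~\eqref{eq:tri}.

The remaining integral over $u$ and $w$ is $1+o(1)$, by~\ref{U1} and typicality. Hence $I\le8\cdot(4/d^2)\cdot2\mu+o(1)\le\beta/\Delta^2$, which proves~\eqref{eq:rooted}.

The bound on $\ex Z_Q$ is obtained in the same way, by summing Lemma~\ref{lem:law}(c) over $u_1$ and using part~(a) for pairs which are not typical. Now there is no factor $g(v,w')$, and we bound $a(y',w')$ by $2/d$ instead of deleting it.
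\end{proof}

\step{3}{The constraints}

We apply Lemma~\ref{lem:LLL} to the seeds, with the following constraints.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C1} For each $x\in X$, the single term $\mathbf 1[x\text{ is not sound}]$.
\item\label{C2} For each $z\in X\cup V$, the terms $K^3\pi(B)$ with $z\in B\in\cB^+$.
\item\label{C3} For each cherry $Q$, the single term $(3\beta/\Delta^2)^{-m}Z_Q$.
\item\label{C4} For each $u\in V$, one constraint with the terms $\prod_{j=1}^m\frac{\pi(x_j,u)}9$ and one with the terms $\prod_{j=1}^m\frac{W_{x_j}(u)}{3\beta}$, where $(x_1,\dots,x_m)$ is scattered.
\item\label{C5} For each $z\in X\cup V$, the terms $\frac{\pi(P)}\delta\prod_{j=1}^m\frac{Y_{x_j}(P)}{3\beta/\Delta}$, where $P\ni z$ is clean with site $x$, and $(x,x_1,\dots,x_m)$ is scattered.
\end{enumerate}
Each term $t$ is a product of some number $j$ of local variables, and we let $S(t)$ be the union of the corresponding balls. Then $\omega(t)\le(1+\gamma)^{jM+1}\le2^j$.

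\begin{claim}\label{cl:LLL}
For $h=1$ and all $x_0\in X$, we have
\begin{equation}\label{eq:infl}
\sum_{t\colon S(t)\cap N^*(x_0)\ne\emptyset}\omega(t)\ex[ht]\le\frac\gamma{100}\ex h+o(1).
\end{equation}
For each $v\in V_i$, this also holds with $h=h_{x_0,v}$ for all but $o(n)$ vertices $x_0\in X_i$.
\end{claim}

\begin{proof}[Proof of claim]
In both cases $h=O(1)$, and $h$ is local at $x_0$. By Lemma~\ref{lem:law} and the sparseness of $\cB^+$, the terms of~\ref{C1} and~\ref{C2} contribute $o(1)$. By Claim~\ref{cl:cherry} and Lemma~\ref{lem:law}(b), those of~\ref{C3} contribute at most $2M\Delta^23^{-m}\ex h+o(1)$.

In a relevant term of~\ref{C4} or~\ref{C5}, exactly one factor has a ball which meets $N^*(x_0)$. There are at most $(m+1)M$ choices for the position of this factor and its vertex $x$. All other factors are independent of each other, and jointly independent of this factor and $h$.

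In~\ref{C4}, for each $u$, the expectations of the products of the other factors sum to at most $3^{1-m}$, by~\eqref{eq:col} and Claim~\ref{cl:cherry}. We then sum over $u$, using the deterministic bounds $\pi(x,V)\le3$ and $\sum_uW_x(u)\le41\Delta^2$.

In~\ref{C5}, we use that the placements with site $x$ always have weight at most $9\Delta$. If the special factor is $\pi(P)$, then the others contribute at most $3^{-m}$ for each $P$, by~\eqref{eq:Y}. If it is $Y_x(P)$, expand it as a sum of terms $\pi(P')$. For fixed $P'$, the clean placements $P$ which conflict with it have expected weight at most $\beta/\Delta$ by~\eqref{eq:Y}. The other $m-1$ factors contribute at most $3^{1-m}$ for each $P$. Each term occurs in four constraints.

Altogether, \ref{C3}--\ref{C5} contribute at most $C'm(2/3)^m\ex h+o(1)$, where $C'$ depends only on $\delta$ and $\Delta$. The claim follows since $1/m\ll\delta,1/\Delta$.
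\end{proof}

Claim~\ref{cl:LLL} with $h=1$ gives the first hypothesis of Lemma~\ref{lem:LLL}. It also gives the second one for constraints with a single term. The sum of $\omega(t)\ex t$ over one constraint is $o(1)$ in~\ref{C2}, at most $(2/3)^m$ in~\ref{C4}, and at most $18\Delta\delta^{-1}(2/3)^m$ in~\ref{C5}. So we obtain a measure $\pr^*$ under which all constraints are satisfied.

\step{4}{Properties~\ref{L1} and~\ref{L2}}

Suppose that all constraints are satisfied. By~\ref{C1}, all vertices are sound. By~\eqref{eq:det}, we have $\pi(x,u)\le2/K$ and $W_x(u)\le27\Delta^2/K$. Hence~\ref{C4} and~\eqref{eq:sym} give $\pi(X,u)\le12$ and $\sum_xW_x(u)\le4\beta$. This proves~\ref{L1}.

The placements of a cherry $Q$ which meet a given set of $3m$ vertices of $G$ have weight at most $162m/K\le\beta/\Delta^2$. Thus, by~\ref{C3}, the bad placements of $Q$ have weight at most $4\beta/\Delta^2$. It follows that the bad placements through any vertex of $X\cup V$ have weight at most $8\beta$.

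Call a clean placement $P$ \emph{overloaded} if $\sum_xY_x(P)>4\beta/\Delta$, where $x$ ranges over the vertices far from the site of $P$. Fix $z\in X\cup V$. By~\ref{C5} and~\eqref{eq:sym}, the overloaded $P\ni z$ for which all summands are at most $13\Delta/K$ have weight at most $\delta$.

For any other overloaded $P$, there is an edge of $H$ with a far site whose placements conflicting with $P$ have weight more than $13/K$. The placements of this edge which share a pair with a given one have weight at most $12/K$. So the sum of $\pi(P')\pi(P'')$, over all $P',P''$ as in the third item in the definition of $\cB^+$, is at least $K^{-2}$. Each set in $\cB^+$ arises from at most four triples $(P,P',P'')$. By~\ref{C2}, these placements $P\ni z$ therefore have weight at most $4/K\le\delta$.

Now let $\cD$ consist of
\begin{itemize}
\item the matchings in $\cB^+$;
\item the bad placements of cherries, and the overloaded placements of edges;
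\item the matchings $P\cup P'$, where $P,P'$ conflict, have far sites, and are clean and not overloaded.
\end{itemize}
Every embedding which has a conflict or contains a member of $\cB$ contains a member of $\cD$. The placements of edges through $z$ have weight at most $36\Delta$, so the matchings of the last kind through $z$ have weight at most $144\beta$. The sum in~\ref{L2} is therefore at most
\[
(3C_0)^{k+6}K^{-3}+(3C_0)^4(152\beta+2\delta)\le1/2,
\]
by the choice of $c$. This proves~\ref{L2}.

\step{5}{Property~\ref{L3}}

Fix a non-empty set $T\In V_i$ and let $\theta=|T|/n_i$. By~\ref{U2}, all but $o(n)$ vertices $x\in X_i$ satisfy
\begin{equation}\label{eq:aT}
\int_Ta(x,\cdot)=\theta+o(1).
\end{equation}
We use twice that any $j$ vertices contain at least $j/M$ pairwise far ones. Also, by Lemma~\ref{lem:LLL}(a), the $\pr^*$-probability that $j$ given pairwise far vertices are all heavy is at most $2^j$ times the product of their individual $\pr$-probabilities.

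Let $\tau=0$. By Lemma~\ref{lem:law}(b), a vertex satisfying~\eqref{eq:aT} is $(T,0)$-heavy with probability $o(1)$. So the $\pr^*$-probability that some $T\In V_i$ has more than $\zeta n$ heavy vertices is at most $4^{n_i}o(1)^{\zeta n/(2M)}\le2^{-n}$. By~\eqref{eq:det}, there are no $(T,0)$-heavy vertices unless $|T|=\Omega(n)$, and in that case $\zeta n\le2\delta|T|$.

Let $\tau=1$, and choose $J$ with $1/m\ll1/J\ll\delta$. We show that all but at most $\delta|T|$ vertices are $(T,1)$-heavy with probability at most $(\theta/2)^J$. If $x$ is heavy, then the sum of $\prod_j\pi_1(x,u_j)$ over distinct $u_1,\dots,u_m\in T$ is at least $(\theta+\delta/2)^m$. By Lemma~\ref{lem:law}(a), this sum has mean $O(\theta^m)$, which suffices if $\theta\le\zeta$. If $\theta>\zeta$, then all but $\delta|T|$ vertices satisfy~\eqref{eq:aT}. For these, Lemma~\ref{lem:law}(c) shows that the mean is at most $\theta^m+o(1)\le2\theta^m$. By Markov's inequality, the probability is at most
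\[
2\Big(\frac{\theta}{\theta+\delta/2}\Big)^m\le2(2\theta/\delta)^J(1+\delta/2)^{J-m}\le(\theta/2)^J.
\]

Now fix $\ell\ge1$, and put $\theta=\ell/n_i$ and $j=\lceil\delta\ell/M\rceil$. The $\pr^*$-probability that some $T\In V_i$ of size $\ell$ has more than $2\delta\ell$ heavy vertices is at most
\[
\binom{n_i}{\ell}\binom{n_i}{j}2^j\Big(\frac\theta2\Big)^{Jj}\le\Big[\Big(\frac{\mathrm e}\theta\Big)^{M/\delta}\frac{2\mathrm eM}{\delta\theta}\Big(\frac\theta2\Big)^J\Big]^j\le\Big(\frac\theta2\Big)^{\ell}\le\frac{\ell\,2^{-\ell}}{n}.
\]
Summing over $\ell$ and $i$, we see that~\ref{L3} fails with $\pr^*$-probability at most $3r/n$.

\step{6}{Property~\ref{L4}}

Fix $v\in V_i$. Let $x_1,\dots,x_N$ be the vertices of $X_i$ which form a typical pair with $v$ and for which~\eqref{eq:infl} holds with $h_j=h_{x_j,v}$. Then $N=n_i-o(n)$. Let $\lambda=n^{-1/2}$.

For $j\in[N]$, add $j-1$ new constraints to our system, with the single terms $\lambda h_1,\dots,\lambda h_{j-1}$. This increases the sums in~\eqref{eq:infl} by only $O(\lambda)$. So Lemma~\ref{lem:LLL} still applies, and we write $\ex^{(j)}$ for the resulting expectation. By Lemmas~\ref{lem:LLL}(b) and~\ref{lem:law}(b),
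\[
\ex^{(j)}h_j\ge0.99\,a(x_j,v)-o(1).
\]
The density of $\ex^{(j)}$ is proportional to $F\prod_{j'<j}(1-\lambda h_{j'})$. Hence, by telescoping,
\[
\ex^*\prod_{j=1}^N(1-\lambda h_j)=\prod_{j=1}^N\big(1-\lambda\ex^{(j)}h_j\big)\le\mathrm e^{-0.98\lambda n_i}.
\]
If $\pi_0(X,v)<0.95$, then $\sum_jh_j<0.95n_i$, and as $h_j=O(1)$ the product $\prod_j(1-\lambda h_j)$ is at least $\mathrm e^{-0.96\lambda n_i}$. By Markov's inequality and a union bound, \ref{L4} fails with $\pr^*$-probability at most $2rn\,\mathrm e^{-0.02\sqrt n}$.

Thus~\ref{L1}--\ref{L4} all hold with $\pr^*$-probability at least $1/2$, and we condition $\pr^*$ on this event. By Lemmas~\ref{lem:LLL}(a) and~\ref{lem:law}(a), the mean of $\pi(B)$ is still at most $(O(1)/n)^{|B|}$. This completes the proof of Lemma~\ref{lem:lists}.\qed

\section{Applications}

\subsection{Quasirandom hosts and bandwidth}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
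Let $S,T\In V(G)$ have size at least $3\eps n$, and let $U$ be a uniformly random subset of $V(G)$. The number of edges in $S\times T$ is $4\,\ex\,e_G(S\cap U,T\sm U)$. With probability tending to $1$, the sets $S\cap U$ and $T\sm U$ have asymptotically half the size of $S$ and $T$, so this number is at least $(d-\eps)|S||T|$. Hence $(V(G),V(G))$ is lower $(3\eps,d)$-super-regular. Apply Theorem~\ref{thm:simple} with $r=1$, a loop as $R$, and a complete candidacy graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
Let $1/N\ll\mu,\beta\ll\xi\ll1/r_0\ll\eps\ll d\ll\eta,1/\Delta,1/\ell$. We use \cite[Lemmas~6 and~8]{BST} in the form recorded in \cite[Section~6.2]{GJ}. They provide a blow-up instance for $H$ and $G$, with complete candidacy graphs and $r\le r_0$ clusters of size $(1\pm\xi)N/r$, such that
\begin{itemize}
\item all pairs of $R$ are lower $(\eps,d)$-regular;
\item the pairs of some $K_\ell$-factor $R'\In R$ are lower $(\eps,d)$-super-regular;
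\item some set of at most $\xi N$ vertices meets all edges of $H$ that do not run along $R'$.
\end{itemize}
Let $n=\lfloor2N/(3r)\rfloor$. Then $\Delta\xi N\le\eps n$ and $\mu N\le cd^3n/\Delta^2$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Exceptional vertices}\label{sec:exc}

Suppose that $H$ and $G$ contain further sets $X_0$ and $V_0$ outside the clusters, that $X_0$ is independent, and that a bijection $\phi_0\colon X_0\to V_0$ is given. The degrees in $X_0$ need not be bounded.

\begin{cor}\label{cor:exc}
Let $1/n\ll\nu\ll\eps\ll d,1/\Delta$ and $1/n\ll1/r$. Suppose that deleting $X_0$ and $V_0$ leaves an instance as in Theorem~\ref{thm:simple}, and that $d_H(x)\le\Delta$ for all $x\notin X_0$. Let $\cF$ be a $\nu n$-bounded system of conflicts such that
\begin{enumerate}[label={\rm(\roman*)}]
\item for every edge $xv$ of a candidacy graph, the pairs $v\phi_0(x_0)$ with $x_0\in N_H(x)\cap X_0$ are edges of $G$, and no two of them conflict;
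\item for every $e\in E(G)$, we have $\sum_{x_0\in X_0}d_H(x_0)\,|\{f\ni\phi_0(x_0)\colon\{e,f\}\in\cF\}|\le\nu n$.
\end{enumerate}
Then $\phi_0$ extends to a conflict-free embedding of $H$ which respects the candidacy graphs.
\end{cor}

\begin{proof}
Here the implicit constants depend only on $\Delta$. Consider the placements of edges of $H$ which respect $\phi_0$ and the candidacy graphs. Regard each as the set $P$ of its one or two pairs outside $X_0$, and give it the mass $n^{-|P|}$. Let $\cB$ consist of the matchings $P\cup P'$, where $P,P'$ are conflicting placements of different edges. By Theorem~\ref{thm:main}, applied with no conflicts, it suffices to show that $\cB$ is $(O(\nu),4)$-sparse.

Fix a vertex $z$ in a cluster. The placements through $z$ have mass $O(1)$. By~(ii) and the boundedness of $\cF$, those which conflict with a given placement have mass $O(\nu)$. This settles the case that $P$ and $P'$ are disjoint. If they intersect and both have two pairs, then the one containing $z$ leaves $O(\nu n)$ choices for the third pair.

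By~(i), the only other case is $P=\{xv\}$ and $P'=\{xv,yw\}$. If $z\ne w$, there are $O(n)$ choices for $x,v,y$ and then $O(\nu n)$ choices for $w$. If $z=w$, there are $O(n)$ choices for $v$ and then, by~(ii), $O(\nu n)$ choices for $x$ and $y$.
\end{proof}

This implies the full rainbow blow-up lemma \cite[Lemma~5.1]{GJ}. Indeed, let two edges conflict if their colour sets intersect. The feasibility conditions of that lemma then give (i) and~(ii), with $\nu=O(\Delta^2\mu r)$ in its notation. Its restriction on the number of vertices with a neighbour in $X_0$ is not needed.

\section{Optimality}

The construction for part~(a) adapts the one of Kam\v{c}ev, Sudakov and Volec~\cite{KSV} for complete multipartite graphs.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Here $o(1)$ refers to $n\to\infty$. Let $G$ be a random multipartite graph with edge probability $d$, and fix sets $U_i\In V_i$ of size $\lceil dn\rceil$. The graph $H$ will consist of a fixed graph $H_0$ and isolated vertices. A vertex of $H_0$ in $X_i$ has candidate set $U_i$, and all other vertices are unrestricted. With probability $1-o(1)$, the instance is lower $(\eps,d)$-super-regular and the degree and codegree estimates below hold.

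(a) Let $q$ be a power of $2$ with $\Delta/2\le q<\Delta$. Let $H_0$ be the incidence graph of a projective plane of order $q$, with the points in $X_1$ and the lines in $X_2$. Split $U_1$ into $q^2$ almost equal parts. An edge from $u\in V_2$ to the $j$th part receives the colour $(u,j)$, and every other edge receives its own colour. Each colour is used at most $(1+o(1))d^2n/q^2\le5d^2n/\Delta^2$ times. In any embedding, two of the $q^2+q+1$ points lie in the same part. The edges joining them to their common line have the same colour.

(b) First let $H_0$ be a triangle, and let two edges conflict if they lie in a common triangle of $G[U_1\cup U_2\cup U_3]$. This system is $3d^3n$-bounded and admits no conflict-free embedding.

Next let $t=\lfloor\Delta/2\rfloor$, $N=\lceil\Delta^2/d\rceil$ and $p=4\ln N/t^2$. By the first example, we may assume that $p<1$. There is a set $\mathcal T\In[N]^3$ which meets every product of three $t$-sets and has at most $2pN$ elements with any two given coordinates. Indeed, a $p$-random set fails with probability at most $N^{3t}\mathrm e^{-pt^3}+3N^2\mathrm e^{-pN/3}<1$.

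Let $H_0=K_{t,t,t}$, and split each $U_i$ into $N$ almost equal parts. Let $uw$ and $uw'$ conflict if $w$ and $w'$ lie in the same part, or if $uww'$ is a triangle whose parts form a triple in $\mathcal T$. Each edge lies in at most
\[
(2+o(1))d^2n/N+(4+o(1))pd^3n\le Cd^3n\,\Delta^{-2}\log(\Delta/d)
\]
conflicts. In a conflict-free embedding, each class of $H_0$ would use $t$ different parts. Then some triangle would have its parts in $\mathcal T$, a contradiction.
\end{proof}

None of the exponents in Theorem~\ref{thm:simple} can be improved even if all candidacy graphs are complete. Taking $U_i=V_i$ in~(a) gives a $5dn/\Delta^2$-bounded colouring. For the exponents of $d$, let $H$ be a $K_4$-factor, fix $v\in V_4$, and put $U_i=N_G(v)\cap V_i$. The first system in~(b) is $3d^3n$-bounded and prevents $v$ from being covered. So does the $3d^2n$-bounded colouring in which each edge from $u\in U_1$ to $U_2\cup U_3$ has the colour $u$, and all other colours are distinct.

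\section{Concluding remarks}

We have determined the order of the optimal bound in the rainbow blow-up lemma and extended the lemma to arbitrary conflicts. Several questions remain.

\begin{itemize}
\item For general conflicts and graphs $H$ with triangles, Theorem~\ref{thm:simple}(b) and Proposition~\ref{prop:opt} differ by a factor of order $\min\{1/d,\Delta^2,\log(\Delta/d)\}$. We have not closed this gap. The only place where the proof uses more than $cd^2n/\Delta^2$-boundedness is~\eqref{eq:tri}.

\item Corollary~\ref{cor:exc} treats all conflicts as a sparse family, so its constant $\nu$ is not explicit. It would be interesting to find the optimal bound in the presence of exceptional vertices.

\item Our bounds are polynomial in $d$ and $1/\Delta$, but we need $\eps$ to be very small and $n$ to be very large in terms of these parameters. In complete hosts, the degree may grow like $\sqrt n$~\cite{BKP}. How fast may it grow in Corollary~\ref{cor:quasi} when $G$ is a random graph of constant density?
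\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AHP} E.~Aigner-Horev, D.~Hefetz and Y.~Person, \emph{Resilience of rainbow Hamilton cycles in pseudorandom graphs}, arXiv:2609.26655.

\bibitem{AFR} M.~Albert, A.~Frieze and B.~Reed, \emph{Multicoloured Hamilton cycles}, Electron. J. Combin. 2 (1995), R10.

\bibitem{ABKN} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and M.~Neve, \emph{Robustness of the Sauer--Spencer theorem}, arXiv:2507.03676.

\bibitem{BDGL} N.~Behague, F.~Di~Braccio, B.~Granet and A.~Lo, \emph{Compatible Hamilton cycles in graphs with large minimum degree}, arXiv:2603.21984.

\bibitem{BKP} J.~B\"ottcher, Y.~Kohayakawa and A.~Procacci, \emph{Properly coloured copies and rainbow copies of large graphs with small maximum degree}, Random Structures Algorithms 40 (2012), 425--436.

\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz, \emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. 343 (2009), 175--205.

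\bibitem{BTW} J.~B\"ottcher, A.~Taraz and A.~W\"urfl, \emph{Spanning embeddings of arrangeable graphs with sublinear bandwidth}, arXiv:1305.2078.

\bibitem{CHY} X.~Cheng, J.~Hu and D.~Yang, \emph{Compatible powers of Hamilton cycles in dense graphs}, J. Graph Theory (2025).

\bibitem{CP} M.~Coulson and G.~Perarnau, \emph{Rainbow matchings in Dirac bipartite graphs}, Random Structures Algorithms 55 (2019), 271--289.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, \emph{A rainbow blow-up lemma for almost optimally bounded edge-colourings}, Forum Math. Sigma 8 (2020), e37.

\bibitem{GJ} S.~Glock and F.~Joos, \emph{A rainbow blow-up lemma}, Random Structures Algorithms 56 (2020), 1031--1069; arXiv:1802.07700.

\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM 58 (2011).

\bibitem{HS} D.~G. Harris and A.~Srinivasan, \emph{The Moser--Tardos framework with partial resampling}, J. ACM 66 (2019).

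\bibitem{HLWY} J.~Hu, H.~Li, Y.~Wang and D.~Yang, \emph{Graph tilings in incompatibility systems}, arXiv:2207.05386.

\bibitem{KSV} N.~Kam\v{c}ev, B.~Sudakov and J.~Volec, \emph{Bounded colorings of multipartite graphs and hypergraphs}, European J. Combin. 66 (2017), 235--249.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Blow-up lemma}, Combinatorica 17 (1997), 109--123.

\bibitem{KLS} M.~Krivelevich, C.~Lee and B.~Sudakov, \emph{Compatible Hamilton cycles in Dirac graphs}, Combinatorica 37 (2017), 697--732.

\bibitem{NP} R.~Nenadov and H.~T. Pham, \emph{Spread blow-up lemma with an application to perturbed random graphs}, arXiv:2410.06132.

\bibitem{PSSS} H.~T. Pham, A.~Sah, M.~Sawhney and M.~Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064.

\bibitem{SSS} J.~P. Schmidt, A.~Siegel and A.~Srinivasan, \emph{Chernoff--Hoeffding bounds for applications with limited independence}, SIAM J. Discrete Math. 8 (1995), 223--250.

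\bibitem{SV} B.~Sudakov and J.~Volec, \emph{Properly colored and rainbow copies of graphs with few cherries}, J. Combin. Theory Ser. B 122 (2017), 391--416.

\bibitem{Sze} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes, CNRS, Paris, 1978, 399--401.

\bibitem{Wal} D.~W. Walkup, \emph{Matchings in random regular bipartite digraphs}, Discrete Math. 31 (1980), 59--64.

\end{thebibliography}

\end{document}
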